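\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[A short proof for perfectly elastic shells]{A short proof of well-posedness in fluid-structure interaction with perfectly elastic shells}
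\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the well-posedness theorems of Breit, Mensah, Schwarzacher and Su for a viscous incompressible fluid enclosed by an undamped linear shell. In three dimensions a unique strong solution exists locally in time. In two dimensions it persists until the shell intersects itself or degenerates.

After a Piola transform of the fluid and shell velocities, the system is a pressure-free evolution equation on a fixed Hilbert space. One identity for the difference of two states then gives uniqueness, the bounds for an implicit Euler scheme, and the global estimate in two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid bounded by a thin elastic wall moves in a domain which is itself unknown. The wall is called a plate if its rest state is flat, and a shell if it is curved. For a \emph{visco-elastic} wall the structure equation is damped, and strong solutions can be obtained from parabolic theory. For a \emph{perfectly elastic} wall only the fluid dissipates energy.

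Well-posedness for perfectly elastic shells was recently established by Breit, Mensah, Schwarzacher and Su \cite{BMSS2}. Our aim is to prove their main theorem by a much shorter argument. Besides standard facts on Sobolev spaces, it needs only the classical regularity theory of the steady Stokes system.

\subsection{Bibliographical review}
Weak solutions for Koiter-type shells were constructed in \cite{MC,LR,MS}. For strong solutions the results depend on the dimension.

\textbf{3D models.} Local strong solutions for visco-elastic walls were obtained in \cite{MRR,BMSS1}. For perfectly elastic shells with inertia, the only proof we know is that of \cite{BMSS2}. It prescribes and mollifies the geometry, adds artificial damping and solves by Galerkin's method. It then proves an acceleration estimate and a fractional regularity estimate uniformly in the regularisation. A contraction argument based on a universal Bogovskij operator recovers the coupling.

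\textbf{2D models.} Global strong solutions are due to \cite{GH} for visco-elastic beams and to \cite{Br} for visco-elastic shells, in the latter case up to self-intersection or degeneracy. For undamped beams, local solutions were found in \cite{BT}. Schwarzacher and Su \cite{SS} obtained solutions up to contact by estimating the time-differentiated system, and \cite{BMSS2} extends this to shells. Building on \cite{SS}, Liu \cite{Liu} has since excluded contact and lowered the regularity of the data in the flat channel.

\subsection{The system of PDEs}
Let $n\in\{2,3\}$ and let $\Omega\subset\R^n$ be a smooth bounded domain. Its boundary is parametrised by a smooth embedding $\varphi$ of the flat torus $\omega=\mathbb T^{n-1}$, and $\bn(y)$ is the outer unit normal at $\varphi(y)$. A displacement $\eta$ moves the boundary to $\varphi_\eta=\varphi+\eta\bn$. The enclosed domain is $\Omega_\eta$, with outer normal $\bn_\eta$. On $I=(0,T)$ we consider
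\begin{equation}\label{FSI}
\left\{\begin{aligned}
&\partial_t^2\eta+\Delta^2\eta=g-\cT_\eta(v,\pi)&&\text{in }I\times\omega,\\
&\partial_tv+(v\cdot\nabla)v=\Delta v-\nabla\pi+f,\qquad \Div v=0&&\text{in }I\times\Omega_\eta,\\
&v\circ\varphi_\eta=\partial_t\eta\,\bn&&\text{in }I\times\omega,\\
&\eta(0)=\eta_0,\qquad\partial_t\eta(0)=\eta_*,\qquad v(0)=v_0.
\end{aligned}\right.
\end{equation}
Here $\varepsilon(v)=\frac12(\nabla v+\nabla v^\top)$ and
\[
\cT_\eta(v,\pi)=\bn^\top\big(2\varepsilon(v)-\pi\mathbb I\big)\circ\varphi_\eta\;\bn_\eta\,|\det\nabla_y\varphi_\eta|,
\]
where the last factor is the surface element. The following is \cite[Theorem 1.1]{BMSS2}. Precise versions are Theorems \ref{thm:3D} and \ref{thm:2D}.

\begin{theorem}\label{thm:main}
Let the data satisfy \eqref{data} below.
\begin{enumerate}
\item[(a)] System \eqref{FSI} has a unique strong solution on a short time interval.
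\item[(b)] If $n=2$, this solution can be continued as long as the shell neither intersects itself nor degenerates.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}
The main obstacle is that the incompressibility constraint moves with the solution. Neither a time derivative nor a difference of two velocities is a legitimate test function, and repairing this produces correctors and pressure terms. We change the unknown so that no repair is needed.
\begin{enumerate}
\item[1)] We map a fixed smooth domain onto $\Omega_\eta$ by sliding points along the normal lines, using an extension of $\eta$ that gains half a derivative. The Piola transform of $v$ is then solenoidal, and its trace is still parallel to $\bn$. It therefore lies in a linear space independent of $\eta$.
\item[2)] We subtract the equations of two states and test with their difference. This leaves five error terms (Proposition \ref{prop:diff}), and the pressure occurs in none of them.
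\item[3)] We use this identity three times. For two solutions it gives uniqueness. For two consecutive steps of an implicit Euler scheme it gives existence. Each step is an exact Stokes problem, so elliptic regularity is available throughout, and neither a regularisation nor a fixed point is needed. For a solution and its time translate it gives, when $n=2$, an inequality $Y'\le k(t)\,Y\log Y$ with $k\in L^1$.
\end{enumerate}

The individual tools are known. The Piola transform was used for moving domains in \cite{IW}, and together with a smoothing extension in \cite{Be}. In fluid-structure interaction it provides Galerkin bases and test functions \cite{LR,SS,BMSS2} and tangential estimates \cite{Liu}. The acceleration energy that we bound is that of \cite{SS,BMSS2}. Deriving Lipschitz bounds in time from a difference estimate is the classical argument for nonlinear semigroups \cite{Kato,CL}. Time discretisation is used for weak solutions in \cite{MC}, and for strong solutions of Navier--Stokes type problems in fixed domains in \cite{Ka}. The logarithmic estimates of Section \ref{sec:2D} follow \cite{BG,De}. Our contribution is the reduction of the whole theorem to the single identity in 2).

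\section{Preliminaries \& main results}

\subsection{Conventions}
The physical constants are normalised to $1$; other positive values would only appear as weights in the forms of Section \ref{sec:loc}. We write $H^s=W^{s,2}$, $\|\cdot\|_p$ for $L^p$-norms, and $(\nabla v)_{ik}=\partial_kv_i$. The shell equation is required almost everywhere, which fixes the additive constant in the pressure. The mean of $\eta$ is not prescribed, since the flow conserves the enclosed volume rather than this mean.

\subsection{Variable domains}\label{sec:chart}
Put $\Lambda(y,s)=\varphi(y)+s\bn(y)$ and $j=|\det\nabla\Lambda|$. We call $\zeta\in C^1(\omega)$ \emph{admissible} if $\varphi_\zeta$ is injective (no self-intersection), $j(\cdot,\zeta)>0$ (no degeneracy), and $\bn$ points out of $\Omega_\zeta$. In this case
\begin{equation}\label{flux}
\bn\cdot\bn_\zeta\,|\det\nabla_y\varphi_\zeta|=j(\cdot,\zeta).
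\end{equation}
Let $L$ be the width of the tubular neighbourhood of $\partial\Omega$. Every $\zeta\in C^1(\omega)$ with $\|\zeta\|_\infty<L$ is admissible; this is the setting of \cite{BMSS2}.

We describe the domains near a given one. Let $\sigma=3$; if $n=2$ we also allow $\sigma=\frac{15}8$. In either case $H^{\sigma+1/2}\subset W^{2,n+1}\subset C^1$ in dimension $n$. Let $\bar\eta\in H^\sigma(\omega)$ be admissible. Choose $\ell>0$ such that $\Lambda$ is a diffeomorphism near $\{|s-\bar\eta(y)|\le2\ell\}$, and $\chi\in C_c^\infty(-\ell,\ell)$ with $\chi(0)=1$. Set
\[
\theta_\xi(y,s)=\chi(s)\big(e^{s\sqrt{-\Delta}}\xi\big)(y),\qquad -\ell<s\le0 .
\]
By Plancherel's theorem, $\xi\mapsto\theta_\xi$ is bounded from $H^r$ to $H^{r+1/2}$ for $r\ge0$. Hence there is $\epsilon>0$ such that $\|\xi\|_{H^\sigma}\le2\epsilon$ implies $|\theta_\xi|\le\ell/2$ and $|\partial_s\theta_\xi|\le1/2$.

Fix a smooth $\eta^\sharp$ with $\|\eta^\sharp-\bar\eta\|_{H^\sigma}\le\epsilon$ and put $\cO=\Omega_{\eta^\sharp}$. Define the vector field $\Ext\xi$ on $\cO$ by
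\[
(\Ext\xi)\big(\Lambda(y,\eta^\sharp(y)+s)\big)=\theta_\xi(y,s)\,\bn(y),
\]
and by zero outside this collar. Then $\Ext:H^r(\omega)\to H^{r+1/2}(\cO)$ is bounded. Let $\cU\subset H^\sigma(\omega)$ be an open ball with centre $\bar\eta$ and radius at most $\epsilon$. We call $\cU$, together with $\cO$ and $\Ext$, a \emph{chart} at $\bar\eta$. For $\zeta\in\cU$ let
\[
\Psi=\mathrm{id}+\Ext(\zeta-\eta^\sharp),\qquad F=\nabla\Psi,\qquad J=\det F,\qquad P=J^{-1}F .
\]
In the collar coordinates $\Psi$ is the map $(y,s)\mapsto(y,s+\theta)$ with $\theta=\theta_{\zeta-\eta^\sharp}$. Thus $\zeta$ is admissible and $\Psi:\overline\cO\to\overline{\Omega_\zeta}$ is a $C^1$-diffeomorphism with $\Psi\circ\varphi_{\eta^\sharp}=\varphi_\zeta$. Moreover, $F$ and $F^{-1}$ are bounded in $W^{1,n+1}(\cO)$ uniformly in $\zeta$.

On $\partial\cO$ we have $F\bn=(1+\partial_s\theta)\bn$ and $J=(1+\partial_s\theta)\,j(\cdot,\zeta)/j(\cdot,\eta^\sharp)$. The normal derivative cancels in the quotient:
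\begin{equation}\label{rho}
P\bn=\rho\,\bn\quad\text{on }\partial\cO,\qquad \rho=\rho_\zeta:=\frac{j(\cdot,\eta^\sharp)}{j(\cdot,\zeta)} .
\end{equation}
So $\rho$ is a smooth positive function of $y$ and $\zeta(y)$. Unless stated otherwise, constants in $\lesssim$ and $\approx$ depend only on the chart.

\subsection{The main results}
We assume that
\begin{equation}\label{data}
\begin{gathered}
f\in L^2(I;H^1(\R^n))\cap H^1(I;L^2(\R^n)),\qquad g\in H^1(I;L^2(\omega)),\\
\eta_0\in H^4(\omega)\text{ is admissible},\qquad\eta_*\in H^2(\omega),\\
v_0\in H^2(\Omega_{\eta_0}),\qquad\Div v_0=0,\qquad v_0\circ\varphi_{\eta_0}=\eta_*\bn .
\end{gathered}
\end{equation}
In particular,
\[
\gamma:=1+\|f\|_{H^1}+\|\partial_tf\|_2+\|g\|_2+\|\partial_tg\|_2\in L^2(I).
\]

\begin{definition}
A \emph{strong solution} on $[0,T']$ is a triple $(\eta,v,\pi)$ such that $\eta(t)$ is admissible for all $t\in[0,T']$, \eqref{FSI} holds almost everywhere, and on $(0,T')$
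\begin{gather*}
\eta\in W^{2,\infty}_tL^2(\omega)\cap W^{1,\infty}_tH^2(\omega)\cap L^\infty_tH^4(\omega),\\
v,\ \nabla v,\ \nabla^2v,\ \partial_tv,\ \pi,\ \nabla\pi\in L^\infty_tL^2(\Omega_\eta).
\end{gather*}
\end{definition}

By weak continuity, $(\eta,\partial_t\eta,v)(t)$ satisfies the conditions on the initial data in \eqref{data} at \emph{every} $t\in[0,T']$. Strong solutions on adjacent intervals with matching values join to a strong solution.

\begin{theorem}\label{thm:3D}
Let $n\in\{2,3\}$ and assume \eqref{data}. There is $T_0>0$ such that \eqref{FSI} has a strong solution on $[0,T_0]$. Any two strong solutions agree on their common interval of existence.
\end{theorem}

\begin{theorem}\label{thm:2D}
Let $n=2$ and assume \eqref{data}. Either the strong solution exists on $[0,T]$, or there is $t_*\in(0,T]$ with the following properties. The solution exists on $[0,t]$ for every $t<t_*$, the limit $\bar\eta=\lim_{t\uparrow t_*}\eta(t)$ exists in $C^1(\omega)$, and either $\varphi_{\bar\eta}$ is not injective or $j(\cdot,\bar\eta)$ has a zero.
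\end{theorem}

\begin{remark}
The second alternative forces $\|\bar\eta\|_\infty\ge L$, so Theorem \ref{thm:2D} contains the continuation criterion of \cite{BMSS2}. If \eqref{data} holds for every $T$ and this alternative never occurs, the solution exists on $(0,\infty)$. The hypothesis $g\in L^2(I;H^1(\omega))$ of \cite{BMSS2} is not needed.
\end{remark}

\subsection{Stokes equations in rough domains}
We use the following classical result \cite[Chapter IV]{BF}. In a bounded $C^2$-domain, let $(v,\pi)\in H^1\times L^2$ satisfy $\Delta v-\nabla\pi\in L^2$ and $\Div v\in H^1$, and let $v$ have trace in $H^{3/2}$. Then $(v,\pi)\in H^2\times H^1$ and
\begin{equation}\label{classical}
\|v\|_{H^2}+\|\nabla\pi\|_2\le C\big(\|\Delta v-\nabla\pi\|_2+\|\Div v\|_{H^1}+\|v\|_{H^{3/2}(\partial)}\big).
\end{equation}
We need this estimate uniformly in a chart. Sharper results can be found in \cite{Br}, but freezing coefficients is enough here.

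\begin{lemma}\label{lem:stokes}
After shrinking $\cU$, the following holds for all $\zeta\in\cU$, with $u=v\circ\Psi$ and $p=\pi\circ\Psi$:
\begin{align}
\|u\|_{H^1}&\lesssim\|\varepsilon(v)\|_2+\|u\|_2,\label{korn}\\
\|u\|_{H^2}+\|\nabla p\|_2&\lesssim\|\Delta v-\nabla\pi\|_2+\|\Div v\|_{H^1}+\|u\|_{H^{3/2}(\partial\cO)},\label{stokes}
\end{align}
for $u\in H^1(\cO)$ and for $(u,p)\in H^2(\cO)\times H^1(\cO)$, respectively.
\end{lemma}

\begin{proof}
Write the right-hand sides on $\cO$. The coefficients are smooth functions of $F$, apart from terms of size $|\nabla F||\nabla u|$ in \eqref{stokes}, and
\[
\big\||\nabla F||\nabla u|\big\|_2\lesssim\|\nabla F\|_{n+1}\|u\|_{H^2}.
\]
So the operators involved depend continuously, in operator norm, on $F\in W^{1,n+1}$, and hence on $\zeta\in H^\sigma$. Both estimates are stable under small perturbations, so it suffices to take $\zeta=\bar\eta$. Then \eqref{korn} is Korn's inequality in a Lipschitz domain.

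For \eqref{stokes}, replace $F$ by the constant matrix $F(x_0)$, where $x_0\in\overline\cO$. This gives the Stokes system in the smooth domain $F(x_0)\cO$, where \eqref{classical} applies. If $(u,p)$ is supported in a ball $B$ around $x_0$, the error is at most
\[
C\big(\|F-F(x_0)\|_{L^\infty(B\cap\cO)}+\|\nabla F\|_{L^{n+1}(B\cap\cO)}\big)\big(\|u\|_{H^2}+\|\nabla p\|_2\big),
\]
which is absorbed if $B$ is small. A finite partition of unity gives \eqref{stokes} with the additional term $\|u\|_{H^1}+\|p\|_2$ on the right. Normalise $\int_\cO p=0$. The usual compactness argument removes the additional term, because the right-hand side of \eqref{stokes} vanishes only if $v=0$ and $\nabla\pi=0$.
\end{proof}

From now on all charts are chosen as in Lemma \ref{lem:stokes}.

\section{3D Navier--Stokes equations}\label{sec:loc}
In this section we prove Theorem \ref{thm:3D}. All arguments are valid for $n=2$ as well.

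\subsection{The transformed system}
Fix a chart. Let $\cH=L^2(\cO;\R^n)\times L^2(\omega)$, with scalar product $\langle\cdot,\cdot\rangle$, and
\begin{gather*}
\cV=\{W=(w,\beta):\ w\in H^1(\cO),\ \Div w=0,\ w\circ\varphi_{\eta^\sharp}=\beta\bn\},\qquad\|W\|_\cV=\|w\|_{H^1},\\
\cV_2=\{W\in\cV:\ \beta\in H^2(\omega)\}.
\end{gather*}
With a \emph{state} $(\zeta,W)\in\cU\times\cV$ we associate
\[
u=Pw,\qquad b=\rho\beta,\qquad v=u\circ\Psi^{-1},\qquad z=(u,\Ext b).
\]
The Piola identity gives $(\Div v)\circ\Psi=J^{-1}\Div w$, and \eqref{rho} gives $v\circ\varphi_\zeta=b\bn$. Hence $W\mapsto v$ is an isomorphism from the fixed space $\cV$ onto the solenoidal fields in $H^1(\Omega_\zeta)$ with trace parallel to $\bn$. By the trace theorem,
\begin{equation}\label{z}
\|z\|_{H^1}+\|b\|_{H^{1/2}}\lesssim\|u\|_{H^1}\approx\|W\|_\cV,\qquad\|z\|_{H^2}\lesssim\|u\|_{H^2}.
\end{equation}
For a test pair $\Phi=(\phi,\psi)$ let $\tilde\phi=(P\phi)\circ\Psi^{-1}$. We define
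\begin{gather*}
M_\zeta W=(F^\top Pw,\ \rho^2\beta),\qquad a_\zeta(W,\Phi)=2\int_{\Omega_\zeta}\varepsilon(v):\varepsilon(\tilde\phi),\\
\cB_\zeta(\eta,W;\Phi)=a_\zeta(W,\Phi)+\int_\omega\Delta\eta\,\Delta(\rho_\zeta\psi).
\end{gather*}
The operator $M_\zeta$ is symmetric and $\langle M_\zeta W,W\rangle\approx\|W\|_\cH^2$. By \eqref{korn},
\begin{equation}\label{garding}
\|W\|_\cV^2\lesssim a_\zeta(W,W)+\|W\|_\cH^2 .
\end{equation}

\begin{lemma}\label{lem:ell}
Let $\zeta\in\cU\cap H^4(\omega)$, $\eta\in H^2(\omega)$, $W\in\cV_2$ and $G=(G_1,G_2)\in\cH$. Then
\[
\cB_\zeta(\eta,W;\Phi)=\langle G,\Phi\rangle\qquad\text{for all }\Phi\in\cV_2
\]
if and only if $v\in H^2$, $\eta\in H^4$, and there is $\pi\in H^1(\Omega_\zeta)$ with
\begin{equation}\label{ellstrong}
(-\Delta v+\nabla\pi)\circ\Psi=F^{-\top}G_1,\qquad\Delta^2\eta+\cT_\zeta(v,\pi)=G_2/\rho .
\end{equation}
In this case $\pi$ is unique and
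\begin{equation}\label{ell}
\|u\|_{H^2}+\|\pi\|_{H^1}+\|\Delta^2\eta\|_2\lesssim\|G\|_\cH+\|b\|_{H^2}.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts shows that \eqref{ellstrong} implies the weak form. Conversely, test pairs with $\psi=0$ show that $v$ solves the Stokes equation in \eqref{ellstrong} weakly, with a pressure $\pi_0$ of mean zero. Since $H^4(\omega)\subset C^2(\omega)$, we have $(v,\pi_0)\in H^2\times H^1$. By \eqref{stokes} and the trace theorem, $\|u\|_{H^2}$, $\|\pi_0\|_{H^1}$ and $\|\cT_\zeta(v,\pi_0)\|_2$ are bounded by the right-hand side of \eqref{ell}.

If $\xi\in H^2(\omega)$ and $\int_\omega j(\cdot,\zeta)\xi=0$, then $\xi\bn$ has zero flux by \eqref{flux}. It is therefore the trace of a solenoidal $H^1$-field, so $\xi=\rho\psi$ for some $\Phi\in\cV_2$. Testing with this $\Phi$ and integrating by parts, we find that the distribution $\Delta^2\eta+\cT_\zeta(v,\pi_0)-G_2/\rho$ annihilates all such $\xi$. Hence it equals $c_\pi j(\cdot,\zeta)$ for a constant $c_\pi$, which is determined and bounded by testing with $1$. By \eqref{flux}, $\pi=\pi_0+c_\pi$ satisfies \eqref{ellstrong}, and \eqref{ell} follows.
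\end{proof}

Now let $\zeta=\eta(t)$ and $b=\partial_t\eta$, so that $\partial_t\Psi=\Ext b$. Write $P'$ for the derivative of $F\mapsto F/\det F$, and $\rho'$ for the derivative of $\rho$ with respect to $\zeta$. The chain rule gives
\begin{align*}
\big(\partial_tv+(v\cdot\nabla)v\big)\circ\Psi&=P\,\partial_tw+P'(F)[\nabla\Ext b]\,w+\nabla u\,F^{-1}(u-\Ext b),\\
\partial_t^2\eta&=\rho\,\partial_t\beta+\rho'b\beta .
\end{align*}
For an arbitrary state we therefore set
\[
\cN(f,g,\zeta,W)=\Big(F^\top\big(f\circ\Psi-P'(F)[\nabla\Ext b]\,w-\nabla u\,F^{-1}(u-\Ext b)\big),\ \rho\,(g-\rho'b\beta)\Big).
\]
All that matters is the structure
\begin{equation}\label{structure}
\cN=\big(F^\top f\circ\Psi+K(F)[\nabla z,z],\ \rho g+\kappa(y,\zeta)b^2\big),
\end{equation}
with $K$ and $\kappa$ smooth and $K(F)$ bilinear. Since $H^{1/2}(\omega)\subset L^4(\omega)$, it implies
\begin{equation}\label{Nbound}
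\|\cN\|_\cH\lesssim\|f\|_2+\|g\|_2+\big\||z||\nabla z|\big\|_2+\|W\|_\cV^2 .
\end{equation}

Apply Lemma \ref{lem:ell} with $G=\cN-M_\eta\partial_tW$. As long as $\eta(t)\in\cU$, the strong solutions of \eqref{FSI} correspond exactly to the solutions of
\begin{equation}\label{abstract}
\partial_t\eta=\rho_\eta\beta,\qquad\langle M_\eta\partial_tW,\Phi\rangle+\cB_\eta(\eta,W;\Phi)=\langle\cN(f,g,\eta,W),\Phi\rangle\quad\text{for all }\Phi\in\cV_2
\end{equation}
in the class
\begin{equation}\label{class}
\eta\in L^\infty_tH^4\cap W^{1,\infty}_tH^2,\qquad w,\beta\in L^\infty_tH^2,\qquad W\in W^{1,\infty}_t\cH\cap L^\infty_t\cV .
\end{equation}
The regularity classes match because $P^{\pm1}$ and $\rho^{\pm1}$ are bounded in the algebra $H^2$, and the lower-order terms in the two chain rule formulas lie in $L^\infty_tL^2$.

\subsection{The difference estimate}
We first record how the coefficients vary along a curve of arguments $(f,g,\zeta,W)$. A dot denotes the derivative along the curve, so $\dot\Psi=\Ext\dot\zeta$ and $\|\dot\zeta\|_\infty\le\|\dot\Psi\|_\infty$. In $\dot M$ and $\dot a$ only $\zeta$ is varied. Put
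\[
[\phi]=|\nabla\phi|+(1+|\nabla F|)|\phi|,\qquad\Theta=\big\||\dot F|[w]\big\|_2+\|\nabla\dot F\|_2\|w\|_\infty ,
\]
and note that $\|[\phi]\|_2\lesssim\|\phi\|_{H^1}$. The field $\nabla(P\phi)F^{-1}$ is bounded pointwise by a multiple of $[\phi]$. For fixed $\phi$, its derivative along the curve is bounded by a multiple of $|\dot F|[\phi]+|\nabla\dot F||\phi|$. The product rule, the trace theorem and \eqref{structure} thus give
\begin{equation}\label{dots}
\begin{aligned}
\|\dot M\Phi\|_\cH&\lesssim\big\||\dot F||\phi|\big\|_2+\|\dot\Psi\|_\infty\|\psi\|_2,\\
|\dot a(W,\Phi)|&\lesssim\Theta\|\Phi\|_\cV+\|\nabla\dot F\|_2\big\|[w]\phi\big\|_2,\\
\|\dot z\|_{H^1}&\lesssim\|\dot W\|_\cV+\Theta,\\
\|\dot\cN\|_\cH&\lesssim\|\dot f\|_2+\|\dot g\|_2+\big\||\dot F||f\circ\Psi|\big\|_2+\|\dot\Psi\|_\infty\big(\|\nabla f\|_2+\|g\|_2+\|b\|_4^2\big)\\
&\quad+\|z\|_\infty\Big(\big\||\dot F||\nabla z|\big\|_2+\|\dot z\|_{H^1}\Big)+\big\||\nabla z||\dot z|\big\|_2 .
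\end{aligned}
\end{equation}

We call a state \emph{$R$-bounded} if $\|\zeta\|_{H^4}$, $\|w\|_{H^2}$ and $\|\beta\|_{H^2}$ are at most $R$. Constants $C_R$ depend on $R$ and the chart. Given two states, $\delta$ denotes the value of a quantity at the first minus its value at the second, and $d=\|\delta\zeta\|_{H^2}$.

\begin{lemma}\label{lem:lip}
For two $R$-bounded states and $\Phi\in\cV$ we have
\begin{gather}
\|\delta\rho\|_{H^2}\le C_Rd,\qquad\|(\delta M)\Phi\|_\cH+|(\delta a)(W_2,\Phi)|\le C_Rd\,\|\Phi\|_\cV,\label{lip1}\\
\|\delta\cN\|_\cH\le C_R\big(\|\delta W\|_\cV+(1+\|f_2\|_{H^1}+\|g_2\|_2)\,d+\|\delta f\|_2+\|\delta g\|_2\big).\label{lip2}
\end{gather}
The bounds \eqref{lip1} do not involve $W_1$.
\end{lemma}

\begin{proof}
The bound for $\delta\rho$ holds because $H^2(\omega)$ is an algebra stable under smooth composition. For the others, first replace $(f_1,g_1)$ by $(f_2,g_2)$. Then integrate \eqref{dots} along the segment between the states, which consists of $R$-bounded states. We use $H^1\subset L^6$ and $H^2\subset L^\infty$. Along the segment
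\[
\|\dot\Psi\|_\infty+\|\dot F\|_6+\|\nabla\dot F\|_2\lesssim d,\qquad\|z\|_\infty+\|w\|_\infty+\|\nabla z\|_6+\|[w]\|_6\le C_R .
\]
Every product under an $L^2$-norm in \eqref{dots} has two factors in $L^6$, so H\"older's inequality gives the claims.
\end{proof}

The next proposition is the core of the proof. It does not involve time.

\begin{proposition}\label{prop:diff}
For $i=1,2$ let $\zeta_i\in\cU$ with $\|\zeta_i\|_{H^4}\le R$, $\eta_i\in H^2(\omega)$, $W_i\in\cV_2$ and $A_i,N_i\in\cH$ satisfy
\[
\langle M_{\zeta_i}A_i,\Phi\rangle+\cB_{\zeta_i}(\eta_i,W_i;\Phi)=\langle N_i,\Phi\rangle\qquad\text{for all }\Phi\in\cV_2 .
\]
Assume that $\|\eta_2\|_{H^4}$, $\|w_2\|_{H^2}$, $\|\beta_2\|_{H^2}$ and $\|A_2\|_\cH$ are at most $R$. Let $b_i=\rho_{\zeta_i}\beta_i$ and
\[
X=\langle M_{\zeta_1}\delta A,\delta W\rangle+\int_\omega\Delta\delta\eta\,\Delta\delta b .
\]
Then
\begin{equation}\label{identity}
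\begin{aligned}
X+a_{\zeta_1}(\delta W,\delta W)&=\langle\delta N,\delta W\rangle-\langle A_2,(\delta M)\delta W\rangle-(\delta a)(W_2,\delta W)\\
&\quad-\int_\omega\Delta^2\eta_2\,\delta\rho\,\delta\beta+\int_\omega\Delta\delta\eta\,\Delta(\beta_2\,\delta\rho).
\end{aligned}
\end{equation}
Moreover, with $c>0$ depending only on the chart,
\begin{equation}\label{diff}
X+c\|\delta W\|_\cV^2\le\|\delta N\|_\cH\|\delta W\|_\cH+C_R\big(\|\delta W\|_\cH^2+\|\Delta\delta\eta\|_2^2+d^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Subtract the two equations and take $\Phi=\delta W\in\cV_2$. The bending terms give
\[
\int_\omega\Delta\delta\eta\,\Delta(\rho_{\zeta_1}\delta\beta)+\int_\omega\Delta^2\eta_2\,\delta\rho\,\delta\beta,
\]
and $\rho_{\zeta_1}\delta\beta=\delta b-\beta_2\,\delta\rho$. This proves \eqref{identity}. By \eqref{lip1}, its last four terms are at most $C_Rd\,(\|\delta W\|_\cV+\|\Delta\delta\eta\|_2)$. Now \eqref{garding} and Young's inequality yield \eqref{diff}.
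\end{proof}

\begin{corollary}\label{cor:unique}
Solutions of \eqref{abstract} in the class \eqref{class} are determined by their data, and they satisfy $W\in H^1_t\cV$.
\end{corollary}

\begin{proof}
Take two solutions, with forces $(f_1,g_1)$ and $(f_2,g_2)=(f,g)$. Apply Proposition \ref{prop:diff} with $\zeta_i=\eta_i$, $A_i=\partial_tW_i$ and $R$ large. Since $\delta b=\partial_t\delta\eta$,
\begin{equation}\label{X}
2X=\frac{d}{dt}\Big(\langle M_{\eta_1}\delta W,\delta W\rangle+\|\Delta\delta\eta\|_2^2\Big)-\langle(\partial_tM_{\eta_1})\delta W,\delta W\rangle .
\end{equation}
By \eqref{lip1} the last term is at most $C_R\|\delta W\|_\cV\|\delta W\|_\cH$ in modulus. Also $\|\partial_t\delta\eta\|_2\le C_R(\|\delta W\|_\cH+d)$. Set
\[
Z=\langle M_{\eta_1}\delta W,\delta W\rangle+\|\Delta\delta\eta\|_2^2+\|\delta\eta\|_2^2 .
\]
Then \eqref{diff} and \eqref{lip2} give
\[
Z'+c\|\delta W\|_\cV^2\le C_R\big(\gamma Z+\|\delta f\|_2^2+\|\delta g\|_2^2\big).
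\]
Uniqueness follows from Gr\"onwall's lemma.

Next let the first solution be the translate of the second by a time $h>0$. Then $Z=O(h^2)$ at the initial time by \eqref{class}, and the time integral of $\|\delta f\|_2^2+\|\delta g\|_2^2$ is $O(h^2)$ by \eqref{data}. Hence $\int\|\delta W\|_\cV^2\,dt=O(h^2)$, which means $W\in H^1_t\cV$.
\end{proof}

\subsection{Time discretisation}

\begin{proposition}\label{prop:exist}
Assume \eqref{data} and take a chart at $\eta_0$ with $\sigma=3$. Let $W_0$ correspond to $(v_0,\eta_*)$. For some $T_0>0$, problem \eqref{abstract} has a solution on $[0,T_0]$ in the class \eqref{class} with initial value $(\eta_0,W_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scheme.} Let $T_0\le\min\{1,T/2\}$, and let $h>0$ be such that $T_0/h$ is an integer. Denote by $f^k,g^k$ the means of $f,g$ over $(kh,(k+1)h)$. Put $\eta^{-1}=\eta^0=\eta_0$ and $W^{-1}=W^0=W_0$. For $0\le k\le T_0/h$ we require
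\begin{equation}\label{scheme}
\langle M_{\eta^{k-1}}A^k,\Phi\rangle+\cB_{\eta^{k-1}}(\eta^k,W^k;\Phi)=\langle N^k,\Phi\rangle\qquad\text{for all }\Phi\in\cV_2,
\end{equation}
where $N^k=\cN(f^k,g^k,\eta^{k-1},W^{k-1})$. We write $b^k=\rho_{\eta^{k-1}}\beta^k$, and for $k\ge1$ we set
\[
A^k=\frac{W^k-W^{k-1}}h,\qquad\eta^k=\eta^{k-1}+hb^k .
\]
For $k=0$, define $G$ by \eqref{ellstrong} from the initial data with $\pi=0$, and let $A^0=M_{\eta_0}^{-1}(N^0-G)$. Then \eqref{scheme} holds and $\|A^0\|_\cH\le C_0$. Here and below, $C_0$ depends on the data and the chart, but not on $h$, $T_0$ or $R$.

For $k\ge1$, \eqref{scheme} is a linear problem for $W^k\in\cV_2$. With $\zeta=\eta^{k-1}$, its bilinear form is
\[
h^{-1}\langle M_\zeta W,\Phi\rangle+a_\zeta(W,\Phi)+h\int_\omega\Delta(\rho_\zeta\beta)\,\Delta(\rho_\zeta\psi),
\]
which is coercive on $\cV_2$ by \eqref{garding}. The Lax--Milgram lemma gives $W^k$, provided the previous state is $R$-bounded for some $R$.

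\emph{Step 2: uniform bounds.} Let $\cU'$ be the ball concentric with $\cU$ and of half its radius. We claim that for suitable $R$ and $T_0$, and all $k$,
\begin{equation}\label{induction}
\eta^k\in\cU',\qquad\|\eta^k\|_{H^4}+\|w^k\|_{H^2}+\|\beta^k\|_{H^2}+\|A^k\|_\cH\le R .
\end{equation}
For $k=0$ this holds if $R$ is large. Assume it for all indices below $k$. Define
\[
\cE^m=\langle M_{\eta^{m-1}}A^m,A^m\rangle+\|\Delta b^m\|_2^2,\qquad D^m=\frac{\|W^m-W^{m-1}\|_\cV}h,\qquad\gamma^m=\frac1h\int_{(m-1)h}^{(m+1)h}\gamma\,dt,
\]
so that $D^0=0$, $\cE^0\le C_0$ and $\gamma^m\geq1$.

For $1\le m\le k$ apply Proposition \ref{prop:diff} to the steps $m$ and $m-1$. Only the earlier step has to satisfy \eqref{induction}. We have $\delta W=hA^m$, $\delta\eta=hb^m$ and $d\le C_Rh$, with $d=0$ if $m=1$. By \eqref{lip2},
\[
\|\delta N\|_\cH\le C_Rh\,(D^{m-1}+\gamma^m).
\]
We use the inequality $2(x-x',x)\ge|x|^2-|x'|^2$ in both terms of $X$. Then \eqref{lip1} lets us replace $M_{\eta^{m-1}}$ by $M_{\eta^{m-2}}$ in the term containing $A^{m-1}$. This gives
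\[
2X\ge h(\cE^m-\cE^{m-1})-C_Rh^2D^{m-1}.
\]
Dividing \eqref{diff} by $h/2$ and using Young's inequality, we obtain
\[
\cE^m-\cE^{m-1}+2ch(D^m)^2\le ch(D^{m-1})^2+C_Rh\big(\cE^m+(\gamma^m)^2\big).
\]
Sum over $m$ and use $\cE^m\le C_R$ for $m<k$:
\[
\cE^k+c\sum_{m=1}^kh(D^m)^2\le\cE^0+C_R\int_0^{2T_0}\gamma^2\,dt+C_RT_0\,\cE^k .
\]
If $T_0$ is small in terms of $R$, it follows that
\begin{equation}\label{discrete}
\cE^k+\sum_{m=1}^kh(D^m)^2\le C_0,
\end{equation}
and the same holds with any smaller index in place of $k$. Therefore, for $m\le k$,
\[
\|A^m\|_\cH+\|W^m\|_\cV+\|b^m\|_{H^2}\le C_0,\qquad\|\eta^m-\eta_0\|_{H^2}\le C_0T_0 .
\]
Since $\|z\|_6\|\nabla z\|_3\lesssim\|z\|_{H^1}^{3/2}\|z\|_{H^2}^{1/2}$, estimate \eqref{Nbound} gives $\|N^k\|_\cH\le C_0(1+\sqrt R)$. Here we used that, for $\sigma=3$, the coefficients $P^{\pm1}$ and $\rho^{\pm1}$ are bounded in $H^2$ uniformly on $\cU$. By the same fact and Lemma \ref{lem:ell} with $G=N^k-M_{\eta^{k-1}}A^k$, the sum in \eqref{induction} is at most $C_0(1+\sqrt R)$.

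We fix $R$ so large that this is at most $R$. By interpolation, $\|\eta^k-\eta_0\|_{H^3}^2\le C_RT_0$. Thus $\eta^k\in\cU'$ if $T_0$ is small in terms of $R$, and the induction is complete.

\emph{Step 3: the limit.} By \eqref{induction} and \eqref{discrete}, the piecewise affine interpolants $(\eta_h,W_h)$ are bounded in the norms of \eqref{class}, and $W_h$ is bounded in $H^1_t\cV$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $H^3(\omega)\times\cV$ to a pair $(\eta,W)$ in the class \eqref{class}, with $\eta(t)\in\cU$. Moreover, $\partial_tW_h\rightharpoonup\partial_tW$ in $L^2_t\cH$.

Consecutive iterates differ by $O(\sqrt h)$ in $H^3(\omega)\times\cV$. So the step functions with values $(\eta^k,W^k)$ or $(\eta^{k-1},W^{k-1})$ converge uniformly to the same limit. The averaged forces converge to $f,g$ in $L^2_tL^2$. Lemma \ref{lem:lip} now allows us to pass to the limit in \eqref{scheme} and in $\partial_t\eta_h=\rho_{\eta^{k-1}}\beta^k$. This gives \eqref{abstract}.
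\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:3D}]
Existence follows from Proposition \ref{prop:exist}. Given two strong solutions, let $t_1$ be the largest time up to which $(\eta,\partial_t\eta,v)$ agree. Suppose both exist beyond $t_1$. Their displacements are continuous in $H^3$, so they remain for a while in a chart at $\eta(t_1)$. Corollary \ref{cor:unique} then contradicts the choice of $t_1$. The pressures agree by Lemma \ref{lem:ell}.
\end{proof}

\section{2D Navier--Stokes equations}\label{sec:2D}
Let $n=2$. Theorem \ref{thm:2D} rests on the following continuation result.

\begin{proposition}\label{prop:2D}
Let $0<t_*\le T$, and let $(\eta,v,\pi)$ be a strong solution on $[0,t]$ for every $t<t_*$. Then $\bar\eta=\lim_{t\uparrow t_*}\eta(t)$ exists in $H^{15/8}(\omega)\subset C^1(\omega)$. If $\bar\eta$ is admissible, then $(\eta,v,\pi)$ is a strong solution on $[0,t_*]$.
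\end{proposition}

\begin{proof}
\emph{Step 1: energy bounds.} The boundary moves with the fluid, so Reynolds' transport theorem gives
\[
\frac12\frac d{dt}\Big(\|v\|_2^2+\|\partial_t\eta\|_2^2+\|\Delta\eta\|_2^2\Big)+2\|\varepsilon(v)\|_2^2=\int_{\Omega_\eta}f\cdot v+\int_\omega g\,\partial_t\eta .
\]
Thus $\eta$ is bounded in $H^2$ and Lipschitz in $L^2$ on $[0,t_*)$, and the limit $\bar\eta$ exists by interpolation.

Assume that $\bar\eta$ is admissible. Take a chart at $\bar\eta$ with $\sigma=\frac{15}8$, and $t_0<t_*$ such that $\eta(t)\in\cU$ on $[t_0,t_*)$. From now on constants may also depend on the data, but not on $t$. The energy bound, the embedding $H^{5/2}(\cO)\subset W^{2,4}(\cO)$ and \eqref{korn} give
\[
\|\eta\|_{H^2}+\|\nabla F\|_4+\|z\|_2+\|b\|_2\lesssim1,\qquad\mu:=1+\|W\|_\cV\in L^2(t_0,t_*).
\]
Dots now denote time derivatives. Put
\[
A=\dot W,\qquad D=\|A\|_\cV,\qquad\cE=\langle M_\eta A,A\rangle+\|\Delta b\|_2^2,\qquad Y=3+\cE+\mu^4 .
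\]
By \eqref{Nbound} and Ladyzhenskaya's inequality,
\[
\|\cN\|_\cH\lesssim\mu^2+\|z\|_4\|\nabla z\|_4\lesssim\mu^2+\mu\|z\|_{H^2}^{1/2}.
\]
Insert this in \eqref{ell}, use \eqref{z} and absorb the last term. We obtain
\begin{equation}\label{ell2D}
\|z\|_{H^2}+\|b\|_{H^2}+\|\pi\|_{H^1}+\|\eta\|_{H^4}\lesssim Y^{1/2}.
\end{equation}
It therefore suffices to bound $Y$ near $t_*$. The chain rule formulas of Section \ref{sec:loc} then also bound $\partial_tv$ and $\partial_t^2\eta$ in $L^2$.

\emph{Step 2: the differentiated identity.} On a compact subinterval of $[t_0,t_*)$ the solution lies in the class \eqref{class}. There $W\in H^1_t\cV$ by Corollary \ref{cor:unique}, and hence $\cN\in H^1_t\cH$ by \eqref{lip2}. Apply \eqref{identity} to the solution at the times $t+h$ and $t$, insert \eqref{X}, and divide by $h^2$.

As $h\to0$ we have $\delta W/h\to A$ in $L^2_t\cV$ and $\delta\cN/h\to\dot\cN$ in $L^2_t\cH$. Also $\delta\eta/h\to b$ in $H^2$, boundedly and for almost every $t$. By \eqref{lip1} and dominated convergence we may pass to the limit in the sense of distributions:
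\begin{equation}\label{differentiated}
\tfrac12\dot\cE+a_\eta(A,A)=\langle\dot\cN,A\rangle-\tfrac12\langle\dot MA,A\rangle-\dot a(W,A)-\int_\omega\Delta^2\eta\,\dot\rho\,\dot\beta+\int_\omega\Delta b\,\Delta(\beta\dot\rho).
\end{equation}
All terms other than $\dot\cE$ are locally integrable in time. So $Y$ has a locally absolutely continuous representative.

\emph{Step 3: logarithmic bounds.} Let $q=[z]$. Since $\dot\Psi=\Ext b$ and $w=P^{-1}u$, we have pointwise
\[
|\dot F|+|\nabla z|+[w]\lesssim q .
\]
Interpolation and \eqref{ell2D} give
\[
\|q\|_2\lesssim\mu,\qquad\|q\|_4^2\lesssim\|\nabla z\|_4^2+\|z\|_\infty^2\lesssim\|z\|_{H^1}\|z\|_{H^2}\lesssim\mu Y^{1/2}.
\]
With $\lambda=\mu\sqrt{\log Y}$ we claim that
\begin{equation}\label{log}
\|z\|_\infty\lesssim\lambda,\qquad\|q\phi\|_2\lesssim\lambda\|\phi\|_{H^1}\quad\text{for all }\phi\in H^1(\cO).
\end{equation}
The first bound follows from \eqref{ell2D} and the Brezis--Gallouet inequality \cite{BG},
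\[
\|z\|_\infty\lesssim(1+\|z\|_{H^1})\sqrt{\log(e+\|z\|_{H^2})}.
\]
For the second, use the planar embedding $\|\phi\|_r\lesssim\sqrt r\,\|\phi\|_{H^1}$, whose constant is independent of $r\ge2$. For $r=4\log Y\ge4$, H\"older's inequality gives
\[
\|q\phi\|_2\le\|\phi\|_r\|q\|_2^{1-4/r}\|q\|_4^{4/r}\lesssim\sqrt r\,\mu\,Y^{4/r}\|\phi\|_{H^1},
\]
and $Y^{4/r}=e$. This proves \eqref{log}.

\emph{Step 4: the five terms.} By \eqref{ell2D} and \eqref{log},
\[
\|\dot\Psi\|_\infty+\|w\|_\infty+\|b\|_\infty\lesssim\lambda,\qquad\|\nabla\dot F\|_2\lesssim Y^{1/2},\qquad\Theta\lesssim\|q\|_4^2+\lambda Y^{1/2}\lesssim\lambda Y^{1/2}.
\]
The four lines of \eqref{dots}, combined with \eqref{log}, now read
\begin{gather*}
\|\dot MA\|_\cH\lesssim\lambda D,\qquad|\dot a(W,A)|\lesssim\lambda Y^{1/2}D,\qquad\|\dot z\|_{H^1}\lesssim D+\lambda Y^{1/2},\\
\|\dot\cN\|_\cH\lesssim\lambda\big(\gamma+\mu^2+\|q\|_4^2+\|\dot z\|_{H^1}\big)\lesssim\lambda\big(\gamma+D+\lambda Y^{1/2}\big).
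\end{gather*}
For the two shell terms, note that $\dot\rho=\rho'b$ and $\beta\dot\rho=(\rho'/\rho)\,b^2$. The factor $\rho'/\rho$ is bounded in $H^2(\omega)$ by Step 1. Hence
\[
\|\dot\rho\|_\infty\lesssim\lambda,\qquad\|\beta\dot\rho\|_{H^2}\lesssim\|b^2\|_{H^2}\lesssim\|b\|_\infty\|b\|_{H^2}\lesssim\lambda Y^{1/2},
\]
and both integrals in \eqref{differentiated} are $\lesssim\lambda Y$.

Finally, $\|A\|_\cH\lesssim Y^{1/2}$ and $\frac d{dt}\mu^4\le4\mu^3D\le4\lambda Y^{1/2}D$. Together with \eqref{garding}, identity \eqref{differentiated} gives
\[
\dot Y+cD^2\le C\lambda Y^{1/2}\big(\gamma+D+\lambda Y^{1/2}\big)\le cD^2+C\big(\gamma^2+\mu^2Y\log Y\big).
\]
Thus $\frac d{dt}\log\log Y\lesssim\gamma^2+\mu^2\in L^1(t_0,t_*)$, and $Y$ stays bounded as $t\uparrow t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2D}]
Let $t_*$ be the supremum of all $t\le T$ such that a strong solution exists on $[0,t]$. By Theorem \ref{thm:3D}, $t_*>0$ and these solutions extend one another. Let $\bar\eta$ be the limit from Proposition \ref{prop:2D}. Suppose that $\varphi_{\bar\eta}$ is injective and $j(\cdot,\bar\eta)>0$; otherwise we are in the second alternative.

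Then $\Lambda$ is a diffeomorphism on a collar around the graph of $\bar\eta$. This collar contains the graph of $\eta(t)$ for $t$ near $t_*$, so $\bn$ points out of $\Omega_{\bar\eta}$ just as it does for $\Omega_{\eta(t)}$. Hence $\bar\eta$ is admissible, and the solution is strong on $[0,t_*]$. If $t_*<T$, Theorem \ref{thm:3D} applied at time $t_*$ would extend it further. Therefore $t_*=T$.
\end{proof}

\end{document}
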